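\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb P}

\title{\bf Agenda control with equally informed voters:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agenda-setter bargains over a policy with a committee whose members observe equally precise signals about a common state. Theorem 1 of \citet{E} says that, if passage takes at least two votes, her highest equilibrium payoff tends to her complete information payoff as signals become precise and players become patient. I give a short, self-contained proof. One elementary inequality yields the upper bound, and an explicit equilibrium with two proposals attains it. The skimming restrictions in the original statement need correction. I impose them in the form in which the original proof uses them, and show by example that restricting the distribution of policies without regard to delay is not enough.
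\end{abstract}

\section{Introduction}

An official who controls the agenda of a committee can usually follow a defeated proposal with a more modest one. Voters who expect this have a reason to hold out. In bargaining over a price, this is the logic of the Coase conjecture, and it leaves a patient proposer unable to screen \citep{GSW}.

\citet{E} observes that a committee may be unable to hold out, because one member's claim that the state is low can be checked against another member's vote. His Theorem 1 concludes that an agenda-setter facing equally informed voters can do as well, in the limit, as if she knew the state. This paper gives a simpler proof of that theorem. His Theorem 2, on unequal precision, is not treated here.

\paragraph{Results}
Theorem \ref{main} covers every committee size, every quota of at least two, all priors and preferences in the model, and mixed strategies. Its hypotheses cannot be copied from the original, whose two skimming restrictions, as printed, force the agenda-setter's payoff to zero. I apply the first restriction only to proposals that are actually made. I replace the second by the property that the original proof draws from it: the decisive voter, and those with lower ideal policies, gain nothing by supporting a proposal that fails. I also update beliefs after deviations as the original proof does. Section \ref{model} gives the details.

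The second restriction needs more than a change of sign. Proposition \ref{example} gives an equilibrium in which proposals never rise, more optimistic beliefs lead to weakly higher policies, and the agenda-setter nevertheless beats the benchmark. With pure voting strategies, the second restriction can be dropped (Corollary \ref{pure}).

\paragraph{Contributions}
The only earlier proof I know is the original one, which runs through about a dozen lemmas. For the upper bound, it locates the modes of Poisson binomial distributions \citep{D,S}, ranks pivot probabilities across states, and distinguishes cases according to their limits. I replace this analysis by one inequality with a four-line proof.

For attainment, the original proof defines a proposal for each belief implicitly, as the largest solution of four incentive constraints that involve its own continuation values. I fix two proposals in advance, so that continuation values are explicit and only signs have to be checked. The construction also specifies play after every proposal, which the original leaves open. The idea of having two voters check each other is Evdokimov's.

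\section{Main ideas}

\subsection{Comparing pivotal and signaling incentives}

Suppose passage takes $q$ votes. A vote matters only if at most $q-1$ other voters accept. It is pivotal if exactly $q-1$ do, and otherwise it only affects beliefs. These events may all be very unlikely, and the difficulty is to compare them. Lemma \ref{hybrid} shows that, conditional on mattering, a vote is pivotal with probability at least $1/N$ times the probability of passage, where $N$ is the number of voters. So if an excessive proposal has a real chance of passing, the pivotal loss from supporting it is not negligible, and enough voters oppose it to defeat it.

\subsection{Screening with two fixed proposals}

Take a high and a low proposal, each slightly below the most that the decisive voter would accept in the corresponding state. Two voters vote their signals on the high proposal. It passes if both accept, is repeated if they disagree, and gives way to the low proposal if both reject. A lie most likely produces a disagreement, which postpones the outcome without changing it. Both voters get a strictly positive surplus in each state, so the delay deters lies in both directions.

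\section{The model}\label{model}

In each period the agenda-setter proposes a policy in $[0,M]$, and voters $1,\dots,N$ vote simultaneously and publicly. The game ends when a proposal receives at least $q$ votes. The state $\omega\in\{\ell,h\}$ is drawn once from a full-support prior $\mu^0$. Payoffs are measured relative to the status quo $0$. If $p$ passes in period $t$, the agenda-setter gets $\delta^{t-1}p$ and voter $i$ gets $\delta^{t-1}v_i^\omega(p)$, where
\[
v_i^\omega(p)=p\,(y_i^\omega-p).
\]
This is quadratic loss around $y_i^\omega/2$. If nothing passes, everyone gets zero. The reservation policies satisfy $y_1^\omega>\dots>y_N^\omega>0$, $y_i^\ell<y_i^h$, and $y_q^h\le M$.

\paragraph{States and signals}
Each voter privately observes a signal, $L$ or $H$, that matches the state with probability $\tau\in(\frac12,1)$. As in \citet{E}, each voter is succeeded every period by one with the same preferences and strategy and a fresh signal. Signals are independent given the state. Write $\lambda=\tau/(1-\tau)$.

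\paragraph{Strategies and beliefs}
Proposals depend on the public belief $\mu$. Votes depend on $\mu$, the proposal, and the signal. Both may be random. Voting is \emph{monotone}: acceptance is at least as likely after $H$ as after $L$. Proposals do not move the belief. Each vote multiplies the odds $z=\mu(h)/\mu(\ell)$ by its likelihood ratio, and a vote of probability zero causes no updating.\footnote{This is the rule used in cases (i)--(iii) of the original proof of the theorem. The original online appendix instead discards the whole voting record when one vote is unexpected. Under that rule the original strategies are not an equilibrium for $q<N$: voter $N$ with signal $L$ would accept, in order to freeze the belief and postpone a policy he dislikes.}

\paragraph{Induced outcomes}
Let $V_A(\mu)$ be the agenda-setter's expected payoff at belief $\mu$. Conditional on state $\omega$, let $V_i^\omega(\mu)$ be voter $i$'s payoff, and let $G^\omega(\mu,p)$ be the probability that a policy above $p$ eventually passes. Given a belief and a proposal, let $D_i^\omega$ be voter $i$'s expected gain in state $\omega$ from accepting rather than rejecting. Up to positive factors, his gains given his signal are
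\begin{equation}\label{gain}
\lambda\mu(h)D_i^h+\mu(\ell)D_i^\ell\ \text{ after }H,
\qquad
\mu(h)D_i^h+\lambda\mu(\ell)D_i^\ell\ \text{ after }L.
\end{equation}

\paragraph{Equilibrium concept}
An equilibrium is a perfect Bayesian equilibrium in such strategies. Following \citet[Appendix C]{E}, if at least $q$ other voters accept with certainty, a voter votes \emph{sincerely}, that is, according to the sign of his expectation of $v_i^\omega(p)$. All conditions are imposed at the beliefs that arise after some history, on or off the path.

\paragraph{Skimming dynamics}
Consider a belief, a proposal $p$ that the agenda-setter makes at that belief, a voter $j\ge q$, and a profile of the other votes that has positive probability. Let $k$ be the number of acceptances in that profile. Let $\mu^-$ and $\mu^+$ be the beliefs that follow if $j$ rejects and accepts. An equilibrium is \emph{$\eta$-skimming} if, in all such cases and in both states,
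\begin{align}
G^\omega(\mu^-,p)&\le\eta &&\text{when }k\le q-1,\tag{S1}\label{S1}\\
V_j^\omega(\mu^+)-V_j^\omega(\mu^-)&\le\eta &&\text{when }k\le q-2.\tag{S2}\label{S2}
\end{align}
A \emph{skimming sequence} consists of $\eta^n$-skimming equilibria for precisions $\tau^n\to1$, with $\eta^n\to0$.

These conditions stand in for restrictions (5) and (6) of \citet{E}. Restriction (5) says that, in the limit, no policy above $p$ passes after $p$ is rejected. It is printed for every $p$ and every belief. Restriction (6), as printed, says that more optimistic beliefs lead to \emph{lower} policies. Taking $p=0$ and $\mu(h)=0$ in (5) and then applying (6) shows that no positive policy passes from any belief. The evident intention is that (5) concerns proposals that are made, as in \eqref{S1}, and that (6) says, in the limit,
\begin{equation}\label{mono}
G^\omega(\mu,p)\text{ is nondecreasing in }\mu(h)\text{ for all $\omega$ and $p$.}
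\end{equation}
The original Lemmas 10 and 12 infer from this that voters $j\ge q$ have no signaling motive to accept, which is \eqref{S2}. That inference overlooks delay, so I take \eqref{S2} as the hypothesis. The tolerance $\eta^n$ is uniform because proposals and posteriors move with $n$.

\subsection{Benchmark}

With a known state, the agenda-setter obtains $y_q^\omega$. The complete information benchmark is therefore
\[
V_A^C=\mu^0(h)y_q^h+\mu^0(\ell)y_q^\ell .
\]

\section{Main results}

\begin{theo}\label{main}
Let $q\ge2$ and $\delta\in(0,1)$.
\begin{enumerate}[(a)]
\item Along every skimming sequence, $\limsup_n V_A(\mu^0)\le V_A^C$.
\item For every $\varepsilon>0$ and all $\tau$ close enough to $1$, there is a $0$-skimming equilibrium in pure strategies with
\[
V_A(\mu^0)\ge\mu^0(h)y_q^h+\delta\mu^0(\ell)y_q^\ell-\varepsilon .
\]
\end{enumerate}
Hence the agenda-setter's highest expected payoff converges to $V_A^C$ as $\tau\to1$ and then $\delta\to1$.
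\end{theo}

The proof is in Appendices \ref{prelim} and \ref{proofs}. The equilibrium in part (b) is defined at all beliefs and also satisfies \eqref{mono} exactly. So the theorem remains true if \eqref{mono} is added to the hypotheses.

\subsection{The role of delay}

Condition \eqref{S2} matters only when voters randomize.

\begin{cor}\label{pure}
For equilibria with pure voting strategies, Theorem \ref{main} holds without \eqref{S2}.
\end{cor}

When voters randomize, one who dislikes every policy on offer may support a proposal because a narrow defeat postpones agreement. Condition \eqref{mono} says nothing about dates and does not exclude this.

\begin{prop}\label{example}
If \eqref{S2} is replaced by \eqref{mono}, imposed at all beliefs that arise in the game, the upper bound can fail, even in the limit as $\delta\to1$.
\end{prop}

The example is in Appendix \ref{delay}. It plays no part in the proof of the theorem.

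\section{Related literature and directions for future work}

Repeated proposals by a monopoly agenda-setter go back to \citet{RR}. \citet{C} studies a two-period model in which votes signal preferences to the agenda-setter. \citet{AKK} study an infinite horizon with one veto player. They extend their analysis to committees whose members know one another's preferences, when the proposer sees only whether a proposal passes. Here she sees individual votes and can compare them, a use of correlated information that recalls \citet{CM}. Conditioning on being pivotal follows \citet{AB}.

Two questions remain. First, the equilibria below answer unexpected proposals with unanimous rejection. The equilibrium concept permits this, and the original construction for unequal precision also has high proposals rejected unanimously, although the original Lemma 9 reasons as if low ones could not be. I do not know whether part (b) or Proposition \ref{example} survives the exclusion of votes that are weakly dominated given continuation play. Second, it would be useful to know what role delay plays when precisions differ.

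\appendix

\section{Preliminaries}\label{prelim}

The following proof uses the standard hybrid argument, familiar from \citet{GM} and from proofs of the Efron--Stein inequality.

\begin{lem}\label{hybrid}
If $S$ is a sum of $N-1$ independent Bernoulli variables and $k$ is an integer, then
$\PP(S\le k)\,\PP(S\ge k)\le N\,\PP(S=k)$.
\end{lem}

\begin{proof}
Draw two independent copies of the vector of summands. Turn the first into the second by replacing coordinates one at a time, from left to right. This gives $N$ vectors, each with the original distribution. If the first has sum at most $k$ and the last has sum at least $k$, one of them has sum exactly $k$. Apply the union bound.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{The upper bound}

Given a belief and a proposal, let $\pi^\omega$ be the probability of passage in state $\omega$.

\begin{lem}\label{step}
Fix $\delta<1$ and $\gamma>0$. If $\eta$ and $1-\tau$ are small enough, then in every $\eta$-skimming equilibrium, every proposal $p$ made at a belief $\mu$ satisfies
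\[
\mu(\omega)\,\pi^\omega\,(p-y_q^\omega)\le\gamma\qquad\text{for both }\omega .
\]
\end{lem}

\begin{proof}
We may assume $\gamma<M$. Let $C$ bound the difference between any two payoffs of a voter in a given state, and put $c=(1-\delta)\gamma^3/(2MN)$. Take $\eta$ and $\tau$ with
\[
(C+1)\eta\le c,\qquad \lambda c\gamma/M>C,\qquad N(1-\tau)<\gamma/M .
\]
Suppose the claim fails for $\omega$. Then $p>y_q^\omega+\gamma$, and both $\mu(\omega)$ and $\pi^\omega$ exceed $\gamma/M$. I show that every voter $j\ge q$ rejects after the signal that matches $\omega$. Passage then requires a wrong signal, so $\pi^\omega\le N(1-\tau)$, a contradiction.

Fix $j\ge q$ and note that $v_j^\omega(p)\le-\gamma^2$. Let $S$ count the other voters' acceptances, and let $F^\ell$ and $F^h$ be the probabilities of $S\le q-1$ in the two states. Monotonicity gives $F^h\le F^\ell$. If either is zero then both are, since $\tau<1$. In that case $j$ votes sincerely, and he rejects because $\lambda\mu(\omega)\gamma^2>C$. So assume both are positive.

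In state $\omega$, voter $j$ gets at least $v_j^\omega(p)$ from any policy in $[0,p]$ at any date, and from perpetual disagreement. By \eqref{S1}, his gain from accepting when $S=q-1$ is therefore at most
\begin{equation}\label{pivot}
v_j^\omega(p)-\delta\big(v_j^\omega(p)-C\eta\big)\le-(1-\delta)\gamma^2+C\eta<0 .
\end{equation}
When $S\le q-2$, his gain is at most $\eta$ by \eqref{S2}. Passage requires $S\ge q-1$, so Lemma \ref{hybrid} gives $\PP(S=q-1\mid\omega)\ge\pi^\omega F^\omega/N$. Hence
\begin{equation}\label{negative}
D_j^\omega\le-(1-\delta)\gamma^2\,\frac{\pi^\omega F^\omega}{N}+(C+1)\eta F^\omega\le-cF^\omega<0 .
\end{equation}

Let $\omega=\ell$. Since $D_j^h\le CF^h\le CF^\ell$, the gain \eqref{gain} after $L$ is at most $(C-\lambda c\gamma/M)F^\ell<0$. So $j$ rejects.

Let $\omega=h$, and suppose $j$ sometimes accepts after $H$. As $D_j^h<0$, \eqref{gain} forces $\mu(\ell)D_j^\ell>0$, and then the gain after $L$ is strictly positive. So $j$ always accepts after $L$, and by monotonicity also after $H$. His vote then has no effect on the belief and matters only when $S=q-1$. But \eqref{pivot} holds in state $\ell$ too, because $p>y_q^\ell+\gamma$. Thus $D_j^\ell\le0$, a contradiction.
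\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $p$ passes in period $t$, the agenda-setter gets $\delta^{t-1}p\le y_q^\omega+\delta^{t-1}(p-y_q^\omega)$. On the path, the public belief is the conditional distribution of the state given the public history. So, for large $n$, Lemma \ref{step} bounds the expected contribution of period $t$ to the last term by $2\gamma\delta^{t-1}$. Hence $V_A(\mu^0)\le V_A^C+2\gamma/(1-\delta)$, and $\gamma$ is arbitrary.
\end{proof}

\subsection{Attaining the bound}

\begin{proof}[Proof of Theorem \ref{main}(b)]
With $y_{N+1}^h=0$, fix any policies $x^\ell$ and $x^h$ such that
\[
0<x^\ell<y_q^\ell,\qquad \max\{y_q^\ell,\ y_{q+1}^h,\ y_q^h-x^\ell\}<x^h<y_q^h .
\]
Put $b=-v_q^\ell(x^h)/v_q^h(x^h)>0$. Voter $q$ weakly prefers $x^h$ to the status quo exactly when his odds on $h$ are at least $b$. At such odds, so does every voter $i<q$. Throughout, $\tau$ is close to $1$. In particular, $\lambda^{-1/2}<b<\lambda^{1/2}$.

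\medskip\noindent\emph{Strategies.}
Divide the public odds into four regions.
\[
\begin{array}{cccc}
\text{Region}&\text{Odds}&\text{Proposal}&\text{Reporters}\\\hline
Z_-& z<\lambda^{-1/2}&x^\ell&\\
Z_2&\lambda^{-1/2}\le z<\lambda^{1/2}&x^h&q-1\text{ and }q\\
Z_1&\lambda^{1/2}\le z<b\lambda&x^h&q\\
Z_0&b\lambda\le z\le\infty&x^h&\text{none}
\end{array}
\]
In $Z_-$ everyone votes sincerely, accepting if indifferent. Elsewhere, reporters accept after $H$ and reject after $L$, the other voters $i\le q$ accept, and voters $j>q$ reject. Any proposal other than the prescribed one is rejected by all. Since $q\ge2$, no single vote then has any effect, and the agenda-setter only loses a period by deviating.

From $Z_2$, two low reports lead to $z/\lambda^2\in Z_-$, and split reports leave $z$ unchanged. From $Z_1$, a low report leads to $z/\lambda\in Z_2$. If all reporters accept $x^h$ but a deviation defeats it, the new odds lie in $Z_0$.

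Voter $i$'s payoff in state $\omega$ is therefore constant on $Z_2$. With $s=\PP(H\mid\omega)$, it equals
\[
U_i^\omega=\frac{s^2v_i^\omega(x^h)+\delta(1-s)^2v_i^\omega(x^\ell)}{1-2\delta s(1-s)} .
\]
As $\tau\to1$, we have $U_i^h\to v_i^h(x^h)$ and $U_i^\ell\to\delta v_i^\ell(x^\ell)$. Both limits are positive for $i\le q$.

\medskip\noindent\emph{Reporters.}
In $Z_2$,
\[
D_i^\omega=s\big(v_i^\omega(x^h)-\delta U_i^\omega\big)+(1-s)\,\delta\big(U_i^\omega-v_i^\omega(x^\ell)\big).
\]
So $D_i^h\to(1-\delta)v_i^h(x^h)>0$ and $D_i^\ell\to-\delta(1-\delta)v_i^\ell(x^\ell)<0$. Everywhere in $Z_2$, a reporter puts odds of at least $\lambda^{1/2}$ on the state that matches his signal, so he follows it. In $Z_1$, we have $D_q^\omega=v_q^\omega(x^h)-\delta U_q^\omega$, and the same reasoning applies after $H$. After $L$, his odds are below $b$, so accepting has negative value while rejecting has positive value.

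\medskip\noindent\emph{Other votes on $x^h$.}
These votes do not move the belief. The vote of a non-reporter $i\le q$ matters only if all reporters accept, and rejecting then postpones $x^h$ by one period. Conditional on that event, even after $L$, his odds are at least $z\lambda$ in $Z_2$, $z$ in $Z_1$, and $z/\lambda$ in $Z_0$. Each is at least $b$, so accepting is optimal. For $j>q$, passing $x^h$ at once has negative value and is the worst available outcome in both states. So rejecting is optimal and sincere.

\medskip\noindent\emph{Votes on $x^\ell$.}
Voters $i\le q$ prefer $x^\ell$ to the status quo in both states, so it passes, and the others vote sincerely as required. A deviation by $i\le q$ defeats it only if all $j>q$ reject. Rejections cannot raise the odds, so the deviation only postpones $x^\ell$. The profile is thus an equilibrium.

\medskip\noindent\emph{Skimming.}
Nothing above $x^h$ is proposed, and $x^\ell$ is repeated if one voter defeats it. This gives \eqref{S1} with $\eta=0$. Condition \eqref{S2} has content only for voter $q$ in $Z_2$, where it reads $U_q^\omega\le v_q^\omega(x^\ell)$. This holds strictly in the limit: in state $\ell$ because $\delta<1$, and in state $h$ because $x^h+x^\ell>y_q^h$. For \eqref{mono}, put $\rho=s^2/(s^2+(1-s)^2)$. From $Z_-,Z_2,Z_1,Z_0$, policy $x^h$ eventually passes with probabilities $0\le\rho\le s+(1-s)\rho\le1$, and otherwise $x^\ell$ does.

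\medskip\noindent\emph{Payoff.}
The prior lies in $Z_2$ for $\tau$ close to $1$, so $V_A(\mu^0)\to\mu^0(h)x^h+\delta\mu^0(\ell)x^\ell$. It remains to choose each $x^\omega$ within $\varepsilon/2$ of $y_q^\omega$.
\end{proof}

\section{The role of delay}\label{delay}

\begin{proof}[Proof of Corollary \ref{pure}]
Condition \eqref{S2} was used only in \eqref{negative}, to bound the gain on the event $S\le q-2$. With pure voting, $\pi^\omega>N(1-\tau)$ implies that at least $q$ voters accept after the signal that matches $\omega$. If $S\le q-2$, then one of them, $i\ne j$, has the wrong signal, and at most $q-2$ voters outside $\{i,j\}$ accept. Given the state, these two events are independent, and the second implies $S\le q-1$. Hence $\PP(S\le q-2\mid\omega)\le N(1-\tau)F^\omega$. This event contributes at most $CN(1-\tau)F^\omega$ to $D_j^\omega$, so $D_j^\omega\le-cF^\omega$ still holds for small $\eta$ and $1-\tau$.
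\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $N=7$, $q=4$, $M=4$, $\mu^0(h)=10^{-5}$, and $y_4^\ell=1$, and take any decreasing $y_i^h\in(3,4)$. Put $I=\{1,2,3\}$, $J=\{5,6,7\}$, and $p=1.01$. The other $y_i^\ell$ are chosen below.

At the prior, the agenda-setter proposes $p$. Voter $4$ rejects. Every other voter $i$ accepts after $H$, and accepts with probability $\alpha_i$ after $L$. Let $R$ be the record in which exactly the voters in $J$ accept. If $p$ fails, policy $1$ passes in the next period, except that $R$ causes $T$ further periods of delay. Choose $T=T(\delta)$ with $\delta^T\to0.79$ as $\delta\to1$. Unexpected proposals are rejected by all.

\medskip\noindent\emph{Indifference after $L$.}
Consider first the limiting parameters $(\tau,\delta,\delta^T)=(1,1,0.79)$. In state $\ell$, voter $i\ne4$ gets $v_i^\ell(1)$ times
\[
1+r_i\,\PP(p\text{ passes})-0.21\,\PP(R),
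\qquad r_i=0.01\Big(1-\frac{p}{y_i^\ell-1}\Big).
\]
He is indifferent when the derivative in $\alpha_i$ vanishes. At $\alpha=(\frac12,\dots,\frac12)$, the first probability has derivative $10/32$. The second has derivative $-1/32$ for $i\in I$ and $1/32$ for $i\in J$. So indifference holds with $r_i=-0.021$ on $I$ and $r_i=0.021$ on $J$. This means $y_i^\ell=1+p/3.1$ on $I$ and $y_i^\ell=1-p/1.1>0$ on $J$.

The cross derivatives of the first probability are $2/16$. Those of the second are $1/16$ within a group and $-1/16$ across groups. With $E$ the $3\times3$ matrix of ones, the Jacobian in $\alpha$ of the six indifference conditions is $0.021/16$ times
\[
\begin{pmatrix}-12(E-\mathrm{Id})&8E\\ 12E&-8(E-\mathrm{Id})\end{pmatrix},
\]
whose determinant is $12^2\cdot8^2\cdot(24\cdot16-24\cdot36)\ne0$. The Jacobian in $(y_i^\ell)_{i\ne4}$ is diagonal and invertible. So the conditions define a local diffeomorphism between these two vectors. Fix a nearby solution at which the $y_i^\ell$ are distinct and $\max_J\alpha_i<\min_I\alpha_i$, and relabel within groups to order the voters. The exact conditions, $D_i^\ell+zD_i^h/\lambda=0$, are smooth in $(\alpha,\tau,\delta,\delta^T)$. By the implicit function theorem they have a nearby solution for all $\tau$ and $\delta$ close to $1$.

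\medskip\noindent\emph{Other incentives at the prior.}
In state $h$, voter $i\ne4$ is pivotal with probability of order $\lambda^{-2}$, and then gains at least $v_i^h(p)-v_i^h(1)>0$. His vote otherwise matters with probability $O(\lambda^{-3})$. So $D_i^h>0$, and indifference after $L$ makes acceptance optimal after $H$. For voter $4$, $D_4^\ell$ is close to $\frac{20}{64}v_4^\ell(p)<0$ and $D_4^h=O(\lambda^{-3})$. So he rejects after both signals.

\medskip\noindent\emph{Continuation play.}
A rejection by $i\ne4$ divides the odds by $\lambda$, and an acceptance multiplies them by nearly $1/\alpha_i$. So every defeat leads to odds $O(\lambda^{-3})$, and $R$ leads to strictly higher odds than any other defeat. After the other defeats, policy $1$ is proposed and all vote sincerely. Voters $1,\dots,4$ accept and the rest reject, whatever their signals. A deviation by $i\le4$ only postpones a policy he likes.

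After $R$, policy $1$ is first proposed and defeated $T$ times. Voter $1$ accepts with probability $\frac12+\zeta$ after $H$ and $\frac12$ after $L$, and the rest reject. His two votes have likelihood ratios
\[
u=\frac{1+2\tau\zeta}{1+2(1-\tau)\zeta},\qquad
w=\frac{1-2\tau\zeta}{1-2(1-\tau)\zeta}.
\]
The zeros and poles of these functions of $\zeta$ are distinct. So for all but finitely many $\zeta$, the numbers $u^mw^{k-m}$ with $0\le m\le k\le T$ are distinct. For small $\zeta>0$, the resulting beliefs stay close to the one after $R$ and differ from those after other defeats. The belief thus records the number $k$ of elapsed periods, and play is Markov. No single vote changes the outcome while $k<T$. At $k=T$, policy $1$ passes as above.

\medskip\noindent\emph{Conclusion.}
Every later belief is below the prior and leads to policy $1$ with certainty. So \eqref{S1} and \eqref{mono} hold exactly. The agenda-setter's payoff is close to $1.01$ in state $h$. In state $\ell$ it is close to
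\[
1+\tfrac{22}{64}(0.01)-\tfrac1{64}(0.21)=1+\tfrac1{6400}.
\]
If the solution above is fixed close enough to the symmetric one, then $V_A(\mu^0)>1+10^{-4}$ for all $\tau$ and $\delta$ close to $1$. But $V_A^C<1+3\cdot10^{-5}$.
\end{proof}

\end{document}
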